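\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\ex{{\rm e}}
\def\dd{{\rm d}}
\def\dtv{d_{\rm TV}}
\newcommand{\vertk}{\stackrel{{\cal D}}{\longrightarrow}}
\def\proof{\medskip\par\noindent{\bf Proof.}\ }
\newcommand{\proofof}[1]{\bigskip\par\noindent{\bf Proof of Theorem \ref{#1}.}\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{The universal limit distribution of large probability nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest probability contents of the nearest neighbor balls of $n$ independent points in $\R^d$ obey a Poisson limit theorem for every density. In particular, the maximum always has a Gumbel limit, as conjectured by Gy\"orfi, Henze and Walk. The theorem holds in total variation for the point process of exceedances, and for $k$th nearest neighbors throughout the range $k=o((\ln n)^d)$, which is sharp. We also give an explicit error bound. If $d=k=1$, the worst-case error over all continuous distributions has exact order $1/\ln n$. For every other fixed pair $(d,k)$, the convergence can be arbitrarily slow, and it can fail in the absence of a density.
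\end{abstract}

\section{Introduction}

Consider independent random vectors $X,X_1,X_2,\ldots$ in $\R^d$ with a common distribution $\mu$. Let $S(x,r)$ be the closed Euclidean ball of radius $r$ around $x$, and let $\lambda$ be Lebesgue measure. We always suppose that $\mu$ is {\em tie-free}, which means that all points and all spheres are $\mu$-null sets. This is the case if $\mu$ has a density $f$ with respect to $\lambda$.

For $1\le k<n$, let $R_{i,n}$ be the distance from $X_i$ to its $k$th nearest neighbor among the other points of $X_1,\ldots,X_n$, and put
\[
U_{i,n}:=\mu(S(X_i,R_{i,n})),\qquad P_n:=\max_{1\le i\le n}U_{i,n}.
\]
Each $U_{i,n}$ has the beta distribution with parameters $k$ and $n-k$, whatever $\mu$ is. We ask whether the limit distribution of $P_n$ is equally free of $\mu$.

For $k=1$, Gy\"orfi, Henze and Walk \cite{GHW} proved that the number of indices $i$ with $nU_{i,n}>y+\ln n$ has the Poisson limit ${\rm Po}(\ex^{-y})$, so that
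\[
\lim_{n\to\infty}\PROB(nP_n-\ln n\le y)=G(y):=\exp(-\ex^{-y}),\qquad y\in\R.
\]
Besides a density, they required a doubling condition and a bound on the overlap of small balls of equal probability. They conjectured that both conditions can be dropped.

The other results known to us concern fixed $k$ and densities that are bounded and bounded away from zero. Henze \cite{Hen} had treated the approximate contents $f(X_i)\lambda(S(X_i,R_{i,n}))$ under further smoothness assumptions. Chenavier, Henze and Otto \cite{CHO} obtained the Poisson limit for the exceedances of the $U_{i,n}$, with the rate ${\rm O}(\ln\ln n/\ln n)$, when the support is $[0,1]^d$. They asked whether their theorem remains true for densities that are not bounded away from zero. Quantitative Poisson process approximations are due to Otto \cite{Otto} for Poisson sample size, and to Bobrowski, Schulte and Yogeshwaran \cite{BSY}, who use the Kantorovich--Rubinstein distance, for both Poisson and fixed sample size.

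Section \ref{sec2} contains our main result, Theorem \ref{main}, which proves the conjecture of \cite{GHW} and allows $k$ to grow. Theorem \ref{rate} supplies an error bound. Theorems \ref{line} and \ref{neg} in Section \ref{sec3} show that a distribution-free rate exists if, and only if, $d=k=1$, and that this is also the only case in which the limit holds for all tie-free $\mu$. The answer to the question of \cite{CHO} is therefore that their limit extends to all densities, while their rate in general does not. The theorems are proved in Section \ref{sec4}. In Section \ref{sec5} we show that the growth condition on $k$ cannot be relaxed.

The guiding observation is that $U_{i,n}$ is independent of $X_i$. A set of small probability is thus unlikely to contain an exceedance, however irregular $\mu$ is there, and geometric estimates are needed only for most centers.

\section{Large nearest neighbor balls for an arbitrary density}
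\label{sec2}

To treat all $k$ on the same scale, put
\[
Q_k(t):=\ex^{-t}\sum_{j=0}^{k-1}\frac{t^j}{j!},\qquad T_{i,n}:=-\ln\big(nQ_k(nU_{i,n})\big).
\]
For $k=1$ we have $T_{i,n}=nU_{i,n}-\ln n$. Fix $y\in\R$, call $X_i$ an {\em exceedance} if $T_{i,n}>y$, and let
\[
\xi_n:=\sum_{i=1}^n\IND\{T_{i,n}>y\}\,\delta_{(X_i,T_{i,n})}.
\]
We compare $\xi_n$ with the Poisson process $\zeta$ on $\R^d\times(y,\infty)$ with intensity measure $\mu(\dd x)\,\ex^{-t}\dd t$. The distance used is
\[
\dtv(\xi_n,\zeta):=\sup_{\cal A}|\PROB(\xi_n\in{\cal A})-\PROB(\zeta\in{\cal A})|,
\]
where ${\cal A}$ runs through the measurable sets of finite point configurations.

\begin{theorem}
\label{main}
Let $\mu$ have an arbitrary density, and let $k=k_n$ satisfy
\begin{equation}\label{growth}
k_n={\rm o}\big((\ln n)^d\big).
\end{equation}
Then $\dtv(\xi_n,\zeta)\to0$ for each $y\in\R$. In particular, if $k$ is fixed and $a_n:=\ln n+(k-1)\ln\ln n-\ln (k-1)!$, then
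\begin{equation}\label{count}
\sum_{i=1}^n\IND\{nU_{i,n}>y+a_n\}\vertk{\rm Po}(\ex^{-y})
\quad\mbox{and}\quad \PROB(nP_n-a_n\le y)\to G(y).
\end{equation}
\end{theorem}

The error can be bounded by means of the $L_1$ modulus of continuity
\[
\omega_g(h):=\sup_{\|v\|\le h}\int|g(x+v)-g(x)|\,\dd x,
\]
which tends to zero with $h$ for every integrable $g$.

\begin{theorem}
\label{rate}
Let $\mu$ have a density $f$, let $K\ge1$, and let $g\ge 0$ be measurable with $g\le f\le Kg$. If $k\le(\ln n)^d$ and $h:=n^{-1/(4d)}$, then
\[
\dtv(\xi_n,\zeta)\le C\left(k\,\omega_g(h)+\PROB\Big(\|X\|>\frac1h\Big)+\frac{k-1}{(\ln n)^d}+n^{-1/(40K)}\right),
\]
where $C$ depends only on $d$, $y$ and $K$.
\end{theorem}

\begin{remark}
\rm The choice $g=f$, $K=1$ is always allowed. If $f$ is bounded and bounded away from zero on its support $[0,1]^d$, one can take for $g$ a multiple of the indicator of the cube, so that $\omega_g(h)={\rm O}(h)$. In this case, and also for every density of bounded variation with a finite moment of some positive order, the error is polynomially small for $k=1$ and ${\rm O}((\ln n)^{-d})$ for fixed $k\ge2$. For $k\ge 2$, passing to the centering $a_n$ costs ${\rm O}(\ln\ln n/\ln n)$, see the proof of Theorem \ref{main}. Hence the rate of \cite{CHO} holds as soon as $\omega_g(h)={\rm O}(1/\ln(1/h))$ and $\EXP\ln^+\|X\|<\infty$.
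\end{remark}

\section{Uniform rates and distributions without a density}
\label{sec3}

For first neighbors on the line, neither smoothness nor a density is needed.

\begin{theorem}
\label{line}
Let $d=k=1$. There are $c,C>0$, depending only on $y$, such that for all large $n$
\[
\frac{c}{\ln n}\le\sup_\mu\dtv(\xi_n,\zeta)\le\frac{C}{\ln n},
\]
where the supremum is over all distributions on $\R$ without atoms.
\end{theorem}

This case is exceptional. Put $M_n:=\max_iT_{i,n}$, which equals $nP_n-\ln n$ if $k=1$.

\begin{theorem}
\label{neg}
Let $k$ be fixed and $(d,k)\ne(1,1)$.

{\rm (a)} For each $y\in\R$ and each sequence $\varepsilon_n\to0$ there is a density $f$ with support $[0,1]^d$ such that
\[
\PROB(M_n\le y)>G(y)+\varepsilon_n\quad\mbox{for infinitely many }n.
\]
If $k\ge2$, one can take $f\le2$.

{\rm (b)} There is a tie-free distribution on $[0,1]^d$ such that
\[
\liminf_{n\to\infty}\PROB(M_n\le y)\le G(y)<\limsup_{n\to\infty}\PROB(M_n\le y)\quad\mbox{for all }y\in\R.
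\]
In fact, such distributions form a residual subset of the tie-free distributions on $[0,1]^d$ in the weak topology.
\end{theorem}

\section{Proofs}
\label{sec4}

Throughout, $k\le n^{1/6}$ and $n$ is large. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $y$. Up to and including Proposition \ref{tool}, so does the meaning of ``large''. Define $s$ by $nQ_k(s)=\ex^{-y}$, and put
\[
L:=\ln n,\quad p:=\frac sn,\quad q:=5p,\quad \beta:=1-\frac ks,\quad \pi_j:=\ex^{-s}\frac{s^j}{j!},\quad\pi_{-1}:=0.
\]
Thus $X_i$ is an exceedance if, and only if, $U_{i,n}>p$. For $0<v<1$ let
\[
r_v(x):=\inf\{r:\mu(S(x,r))\ge v\},\qquad B_v(x):=S(x,r_v(x)).
\]
The function $r_v$ is positive and $1$-Lipschitz, and $\mu(B_v(x))=v$. We write $r(x):=r_p(x)$, $B(x):=B_p(x)$ and
\[
\rho(x,z):=\mu(B(x)\setminus B(z))/p=\rho(z,x).
\]

The cone covering lemma (\cite{GKKW}, Lemma 6.2), which goes back to Stone \cite{Stone} and is also used in \cite{GHW}, states that $\mu\{x:\mu(S(x,\|x-w\|))\le v\}\le\gamma_dv$ for all $w$ and $v$, with $\gamma_d$ depending only on $d$. Consequently,
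\begin{equation}\label{cone}
\mu\{x:w\in B_v(x)\}\le\gamma_dv,\qquad w\in\R^d.
\end{equation}
Our first lemma takes the place of the doubling condition. It adapts a volume argument for finite systems of balls from Miller et al.\ \cite{MTTV}.

\begin{lemma}
\label{meet}
$(\mu\otimes\mu)\{(x,z):B_v(x)\cap B_v(z)\ne\emptyset\}\le2\cdot3^d\gamma_dv$.
\end{lemma}

\proof
Fix $z$, and put $S:=S(z,3r_v(z))$. If $B_v(x)$ meets $B_v(z)$ and $r_v(x)\ge r_v(z)$, then $B_v(x)\cap S$ contains a ball of radius $r_v(z)$. By Fubini's theorem and (\ref{cone}), the $\mu$-measure of the set of these $x$ is at most
\[
\frac{3^d}{\lambda(S)}\int\lambda(B_v(x)\cap S)\,\mu(\dd x)\le3^d\gamma_dv.
\]
The lemma follows by symmetry.
\qed

\begin{lemma}
\label{tails}
{\rm (a)} We have $k<s\le2k+3L$, $L/2\le s\beta^2\le3L$, $\pi_{k-1}\le C\beta/n$ and $Q_k(nq)\le\ex^{-y}/n^2$.

{\rm (b)} Let $0\le u\le s$, and let $N_0,N_1,N_2$ be independent Poisson variables with means $s-u$, $u$, $u$. Then, for $j\in\{k-2,k-1\}$,
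\[
\PROB(N_0+N_1\le j,\ N_0+N_2\le k-1)\le4\beta^{-1}\pi_j\,n^{-u/(8s)}.
\]
\end{lemma}

\proof
(a) By the central limit theorem, $\inf_kQ_k(k)>0$, and hence $s>k$. Chernoff's bound $Q_k(s)\le\exp(-s\beta^2/2)$ gives $s\beta^2\le3L$. Thus $s-k\le\sqrt{3Ls}\le(s+3L)/2$, that is, $s\le2k+3L$. From $k!\le\ex\sqrt k(k/\ex)^k$ and $\ln(s/k)\ge\beta$ we get
\[
\frac{\ex^{-y}}n\ge\pi_{k-1}=\frac ks\pi_k\ge\frac1{\ex s}\exp(-s\beta^2),
\]
and since $s\le 3n^{1/6}$, it follows that $s\beta^2\ge L/2$.

Next, $Q_k(s)=\int_s^\infty\ex^{-t}t^{k-1}\dd t/(k-1)!$. On $[s,s+1/\beta]$ the logarithmic derivative of the integrand is at least $-\beta-2/(s\beta)\ge-2\beta$. Therefore $Q_k(s)\ge\ex^{-2}\pi_{k-1}/\beta$. Finally, $Q_k(5s)\le\ex^{-4s}5^kQ_k(s)\le\ex^{-2s}Q_k(s)$, and $2s\ge L$.

(b) Put $\tau:=1-\beta/2$, so that $k/s\le\tau^2$. Given $N_0+N_1=i\le j$, the variable $N_1$ is binomial with parameters $i$ and $u/s$. By Markov's inequality, applied to $\tau^{i-N_1+N_2}$, the conditional probability of $N_0+N_2\le k-1$ is at most
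\begin{align*}
\tau^{i-k+1}\Big(1+\frac us\,\frac{1-\tau}\tau\Big)^i\ex^{-u(1-\tau)}
&\le\tau^{i-k+1}\exp\Big(-u(1-\tau)\Big(1-\frac k{s\tau}\Big)\Big)\\
&\le\tau^{i-k+1}\ex^{-u\beta^2/4}.
\end{align*}
Since $\pi_i\le\tau^{2(j-i)}\pi_j$, we have $\sum_{i\le j}\pi_i\tau^{i-k+1}\le\pi_j/(\tau(1-\tau))\le4\pi_j/\beta$. It remains to use $\beta^2\ge L/(2s)$.
\qed

Let $N\sim{\rm Po}(n)$ be independent of the $X_i$. Then $\eta:=\sum_{i\le N}\delta_{X_i}$ is a Poisson process with intensity measure $n\mu$. Let $U(x,\eta)$ be the $\mu$-measure of the smallest ball around $x$ that contains $k$ points of $\eta$ other than $x$, with $U(x,\eta):=1$ if there is no such ball. Define $\widetilde\xi_n$ like $\xi_n$, but with $U(X_i,\eta)$, $i\le N$, in place of $U_{i,n}$, $i\le n$. By the probability integral transform,
\begin{equation}\label{law}
\PROB(U(x,\eta)>v)=Q_k(nv),\qquad x\in\R^d,\ 0<v<1.
\end{equation}
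The Mecke equation (\cite{LP}, Theorems 4.1 and 4.4) now shows that the expected number of exceedances of $\eta$ in a Borel set $D$ is exactly $\ex^{-y}\mu(D)$.

\begin{lemma}
\label{depo}
$\PROB(\xi_n\ne\widetilde\xi_n)\le Cn^{-1/3}$.
\end{lemma}

\proof
Let $|m-n|\le n^{2/3}$ and $v\le q$. Since $k\le n^{1/6}$ and $q\le15n^{-5/6}$,
\[
\PROB(U_{1,m}>v)=\sum_{j<k}\binom{m-1}jv^j(1-v)^{m-1-j}\le\sum_{j<k}\frac{(mv)^j}{j!}\ex^{-(m-k)v}\le2Q_k(nv).
\]
Adding $X_{m+1}$ to $X_1,\ldots,X_m$ can only shrink the existing balls. It changes the set of pairs $(X_i,U_{i,m})$ with $U_{i,m}>p$ only if $X_{m+1}$ falls into one of the corresponding balls or if $U_{m+1,m+1}>p$. If both $m$ and $m+1$ are in the above range, this has probability at most
\[
m\big(q\,\PROB(U_{1,m}>p)+\PROB(U_{1,m}>q)\big)+\PROB(U_{1,m+1}>p)\le Cp.
\]
Hence $\PROB(\xi_n\ne\widetilde\xi_n)\le Cp\,\EXP|N-n|+\PROB(|N-n|>n^{2/3})\le Cn^{-1/3}$.
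\qed

All our upper bounds are derived from the following proposition. Its proof is the local dependence form of Stein's method, as in \cite{BB} and \cite{BSY}, applied after the centers outside a set $D$ have been discarded.

\begin{proposition}
\label{tool}
Let $\mu$ be tie-free, $D\subset\R^d$ a Borel set and $0<\theta\le1$. Let $I_1$ and $I_2$ be the integrals of $n^{-\rho(x,z)/8}$ with respect to $\mu\otimes\mu$ over
\[
\{(x,z)\in D^2:r(z)\le r(x),\ z\notin B(x),\ \rho(x,z)<\theta\}
\]
and $\{(x,z)\in D^2:r(z)\le r(x),\ z\in B(x)\}$, respectively. Then
\[
\dtv(\xi_n,\zeta)\le C\Big(\mu(D^c)+s\,n^{-\theta/8}+nI_1+\frac{k-1}p\,I_2\Big).
\]
\end{proposition}

\proof
Put $\chi(x,\eta):=\IND\{x\in D,\ p<U(x,\eta)<q\}$ and
\[
\alpha(x,\eta):=\big(x,-\ln(nQ_k(nU(x,\eta)))\big),\qquad
\xi'=\xi'(\eta):=\sum_{x\in\eta}\chi(x,\eta)\delta_{\alpha(x,\eta)}.
\]
By (\ref{law}), the intensity measure $\Lambda$ of $\xi'$ is the restriction of that of $\zeta$ to $D\times(y,y')$, where $\ex^{-y'}=nQ_k(nq)\le\ex^{-y}/n$. Let $\zeta'$ be the restriction of $\zeta$ to this set. Both $\PROB(\xi'\ne\widetilde\xi_n)$ and $\PROB(\zeta'\ne\zeta)$ are at most $\ex^{-y}(\mu(D^c)+1/n)$. In view of Lemma \ref{depo}, it suffices to bound $\dtv(\xi',\zeta')$.

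We use the solution of Stein's equation (\cite{BB}, Section 2; see also \cite{BSY}, Section 2.2): for each ${\cal A}$ there is a measurable function $\Psi$ with $|\Psi|\le1$ such that, for all finite configurations $\xi$,
\begin{equation}\label{stein}
\IND\{\xi\in{\cal A}\}-\PROB(\zeta'\in{\cal A})=\int\Psi(\alpha,\xi)\Lambda(\dd\alpha)-\int\Psi(\alpha,\xi-\delta_\alpha)\,\xi(\dd\alpha).
\end{equation}
Write $x\sim z$ if $B_q(x)$ meets $B_q(z)$, and let $\xi^x$ be the part of $\xi'$ with centers $z\not\sim x$. The value of $\chi(x,\eta)$, and that of $\alpha(x,\eta)$ if $\chi(x,\eta)=1$, depend only on the points of $\eta$ in $B_q(x)$. Accordingly, $\xi^x$ depends only on the points outside $B_q(x)$.

For $\xi=\xi'$, the expectation of the last integral in (\ref{stein}) is, by the Mecke equation,
\[
n\int\EXP\Big[\chi(x,\eta)\Psi\big(\alpha(x,\eta),\xi'(\eta+\delta_x)-\delta_{\alpha(x,\eta)}\big)\Big]\mu(\dd x).
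\]
The second argument of $\Psi$ equals $\xi^x$ unless $\chi(z,\eta+\delta_x)=1$ for some $z\in\eta$ with $z\sim x$. Replacing it by $\xi^x$ therefore causes an error of at most $2b_2$, where
\[
b_2:=n^2\iint_{x\sim z}\EXP[\chi(x,\eta+\delta_z)\chi(z,\eta+\delta_x)]\,\mu(\dd x)\mu(\dd z).
\]
By independence, the expression so obtained is $\int\EXP\Psi((x,t),\xi^x)\Lambda(\dd(x,t))$. Replacing $\xi^x$ by $\xi'$ here causes an error of at most $2b_1$, where $b_1:=\ex^{-2y}(\mu\otimes\mu)\{x\sim z\}$. Thus $\dtv(\xi',\zeta')\le2(b_1+b_2)$, and $b_1\le Cp$ by Lemma \ref{meet}.

At the cost of a factor $2$, we restrict the integral $b_2$ to $r(z)\le r(x)$. Its integrand is at most
\[
\PROB\big(\eta(B(x))\le k-1-\IND\{z\in B(x)\},\ \eta(B(z))\le k-1\big).
\]
Apply Lemma \ref{tails} with $u=s\rho(x,z)$, and note that $\pi_{k-2}=\pi_{k-1}(k-1)/s$. The probability is at most $Cn^{-1-\rho(x,z)/8}$, and this bound gains a factor $(k-1)/s$ if $z\in B(x)$. So the pairs with $z\in B(x)$ contribute at most $C(k-1)I_2/p$ to $b_2$. The pairs with $z\notin B(x)$ and $\rho(x,z)<\theta$ contribute at most $CnI_1$. By Lemma \ref{meet}, the remaining pairs contribute at most $Cnp\,n^{-\theta/8}$.
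\qed

It remains to show that a typical ball $B(x)$ loses probability at a linear rate when its center is moved. For growing $k$ the relevant displacements are only about $r(x)/L$, and Lebesgue's density theorem does not control such thin crescents. We use instead that $x\mapsto x+r(x)u$ is monotone along lines of direction $u$.

\begin{lemma}
\label{crescent}
Let $\mu$ have a density $f$, and let $\varepsilon>0$. There are $a,\theta\in(0,1)$ and Borel sets $D_n$ with $\limsup_n\mu(D_n^c)\le C\varepsilon$ such that, for all large $n$ and all $x\in D_n$, we have $f(x)\le1/a$, $\lambda(B(x))\le2p/a$ and
\begin{equation}\label{lin}
\rho(x,z)\ge\theta\min\Big(1,\frac{\|x-z\|}{r(x)}\Big)\quad\mbox{whenever }r(z)\le r(x).
\end{equation}
\end{lemma}

\proof
Let $\sigma$ be the uniform distribution on the unit sphere, which is $\{-1,1\}$ if $d=1$. Let $E_a$ be the Borel set of pairs $(w,u)$, with $w$ in the support of $\mu$ and $\|u\|=1$, for which
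\begin{equation}\label{ray}
a\le f(w)\le\frac1a\quad\mbox{and}\quad\int_0^tf(w-vu)\,\dd v\ge at\quad\mbox{for }0<t\le a.
\end{equation}
By Fubini's theorem and Lebesgue's differentiation theorem on lines, $(\mu\otimes\sigma)(E_a)\uparrow1$ as $a\downarrow0$. Choose $a$ and a compact set $A\subset E_a$ with $(\mu\otimes\sigma)(A)>1-\varepsilon$. Let $A^*$ be its projection on $\R^d$, and let $A_u$ be its section at $u$. If $d=1$, we choose $A$ of the form $A^*\times\{-1,1\}$. Since $p\to0$, Dini's theorem gives $h_n:=\max_{x\in A^*}r(x)\to0$.

Put $\Phi_u(x):=x+r(x)u$ and $W_u:=\{x\in A_u:\Phi_u(x)\notin A_u\}$. We claim that
\begin{equation}\label{claim}
\int\lambda(W_u)\,\sigma(\dd u)\to0.
\end{equation}
On each line of direction $u$, the map $\Phi_u$ is Lipschitz and nondecreasing. For almost all $x$ its derivative along the line is $J_u(x):=1+\langle\nabla r(x),u\rangle$, where $\|\nabla r(x)\|\le1$. The set $\Phi_u(W_u)$ is contained in $V_u:=\{w:0<{\rm dist}(w,A_u)\le h_n\}$. Substitution on each line therefore yields
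\begin{equation}\label{subst}
\int_{W_u}J_u\,\dd\lambda\le\lambda(V_u),\qquad\int_{W_u}f(\Phi_u)J_u\,\dd\lambda\le\mu(V_u).
\end{equation}
As $A_u$ is compact, both right hand sides tend to zero, boundedly in $u$.

If $d\ge2$, we distinguish between $J_u\ge b$ and $J_u<b$, where $0<b<1$, and obtain
\[
\int\lambda(W_u)\,\sigma(\dd u)\le\frac1b\int\lambda(V_u)\,\sigma(\dd u)+\lambda(A^*)\,\sigma\{u:u_1>1-b\}.
\]
Letting $n\to\infty$ and then $b\to0$ proves (\ref{claim}).

If $d=1$, then $J_u+J_{-u}=2$. Moreover, $f(\Phi_u)J_u=f(\Phi_{-u})J_{-u}$ almost everywhere. Indeed, $\mu([\Phi_{-1}(x),\Phi_1(x)])$ is constant, so both sides have the same integral over every interval. On $W_u\setminus W_{-u}$ we have $f(\Phi_{-u})\ge a$, and thus $J_{-u}\le f(\Phi_u)J_u/a$. Now (\ref{subst}) gives
\[
2\lambda(W_u)\le\int_{W_u}J_u\,\dd\lambda+\int_{W_{-u}}J_{-u}\,\dd\lambda+\frac1a\int_{W_u}f(\Phi_u)J_u\,\dd\lambda\to0,
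\]
and (\ref{claim}) holds in this case too.

Since $f\le1/a$ on $A^*$, (\ref{claim}) implies
\[
\int\sigma\{u:(\Phi_u(x),u)\notin A\}\,\mu(\dd x)\le\varepsilon+{\rm o}(1).
\]
Put $\kappa:=\sigma\{u:u_1\ge1/2\}>0$, and let $D_n$ consist of those $x\in A^*$ for which
\[
\sigma\{u:(\Phi_u(x),u)\notin A\}\le\frac\kappa2\quad\mbox{and}\quad\frac a2\le\frac p{\lambda(B(x))}\le\frac2a.
\]
For almost all $x\in A^*$ we have $p/\lambda(B(x))\to f(x)$. Together with Markov's inequality, this gives $\limsup_n\mu(D_n^c)\le\varepsilon+2\varepsilon/\kappa$.

Finally, suppose $h_n\le a$, $x\in D_n$, $z\ne x$ and $r(z)\le r:=r(x)$. Put $t:=\min(1,\|x-z\|/r)$. The directions $u$ with $\langle x-z,u\rangle\ge\|x-z\|/2$ and $(\Phi_u(x),u)\in A$ have $\sigma$-measure at least $\kappa/2$. For such $u$ and $0\le v<tr/2$, the point $w=\Phi_u(x)-vu$ lies in $B(x)$, at distance at least $r/2$ from $x$. It does not lie in $B(z)$, because $\langle w-z,u\rangle\ge r-v+tr/2>r$. Using polar coordinates around $x$ and (\ref{ray}), we get
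\[
\mu(B(x)\setminus B(z))\ge d\,\lambda(S(0,1))\,\frac\kappa2\Big(\frac r2\Big)^{d-1}\frac{atr}2\ge\frac{\kappa at}{2^{d+1}}\lambda(B(x))\ge\frac{\kappa a^2}{2^{d+2}}\,tp.
\]
This is (\ref{lin}) with $\theta=\kappa a^2/2^{d+2}$.
\qed

\proofof{main}
Apply Proposition \ref{tool} with $D=D_n$ and $\theta$ from Lemma \ref{crescent}. By (\ref{lin}), $I_1=0$ and
\[
I_2\le\frac1a\cdot\frac{2p}a\int_0^1d\,t^{d-1}\ex^{-\theta Lt/8}\,\dd t\le\frac{2\,d!\,8^d}{a^2\theta^d}\cdot\frac p{L^d}.
\]
Condition (\ref{growth}) gives $(k-1)I_2/p\to0$ and $s\,n^{-\theta/8}\to0$. It follows that $\limsup_n\dtv(\xi_n,\zeta)\le C\varepsilon$, and $\varepsilon$ is arbitrary.

For fixed $k$, the inequality $nU_{i,n}>y+a_n$ is equivalent to $T_{i,n}>y_n$, where
\[
y_n:=-\ln(nQ_k(y+a_n))=y+{\rm O}(\ln\ln n/\ln n).
\]
By (\ref{law}) and Lemma \ref{depo}, used at the level $y-1$, the probability that some $T_{i,n}$ lies between $y$ and $y_n$ is ${\rm O}(\ln\ln n/\ln n)$. This proves (\ref{count}).
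\qed

\proofof{rate}
Here the constants may also depend on $K$. Let $g_x$ be the Lebesgue mean of $g$ over $B(x)$, so that $p/K\le g_x\lambda(B(x))\le p$, and put
\[
\Delta(x):=\frac1p\int_{B(x)}|g-g_x|\,\dd\lambda.
\]
Mollifying $g$ at scale $h$ with a fixed smooth kernel supported by the unit ball, we get a function $\widehat g$ with $\|g-\widehat g\|_1\le\omega_g(h)$ and $h\|\nabla\widehat g\|_1\le C\omega_g(h)$. If $r(x)\le h$, Poincar\'e's inequality on $B(x)$ gives $p\Delta(x)\le\int_{B(x)}\psi\,\dd\lambda$, where $\psi:=2|g-\widehat g|+Ch\|\nabla\widehat g\|$. As in Stone's lemma \cite{Stone}, Fubini's theorem and (\ref{cone}) then yield
\begin{equation}\label{osc}
\int_{\{r\le h\}}\Delta\,\dd\mu\le\gamma_d\|\psi\|_1\le C\omega_g(h).
\end{equation}
Cover $S(0,1/h)$ by at most $Ch^{-2d}=C\sqrt n$ cubes of diameter $h$. A cube containing a point $x$ with $r(x)>h$ lies in $B(x)$ and thus has probability at most $p$. With $\theta:=1/(4K)$ and $D:=\{r\le h,\ \Delta\le\theta\}$, we conclude that
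\[
\mu(D^c)\le\PROB(\|X\|>1/h)+Cp\sqrt n+C\omega_g(h).
\]

Let $x\in D$, $r(z)\le r(x)$ and $t:=\min(1,\|x-z\|/r(x))$. At least the fraction $t/2$ of each chord of $B(x)$ parallel to $z-x$ lies outside $S(z,r(x))$, and hence outside $B(z)$. Thus $\lambda(B(x)\setminus B(z))\ge t\lambda(B(x))/2$, and $f\ge g$ implies
\[
\rho(x,z)\ge2\theta t-\Delta(x).
\]
In particular, $I_1=0$, and $\rho(x,z)\ge\theta t$ if $t\ge\Delta(x)/\theta$. Since $f\le Kg_x+K|g-g_x|$, we obtain
\[
\frac{I_2}p\le K\int_D\left(\Delta+\Big(\frac\Delta\theta\Big)^d+\int_0^1d\,t^{d-1}\ex^{-\theta Lt/8}\dd t\right)\dd\mu\le C\big(\omega_g(h)+L^{-d}\big)
\]
by (\ref{osc}). The theorem follows from Proposition \ref{tool}, because $s\le CL^d$.
\qed

\proofof{line}
Here $s=L+y$. Let $F$ be the distribution function of $\mu$, so that $F(X)$ is uniform on $[0,1]$. The left end point $l(x):=x-r(x)$ of $B(x)$ is nondecreasing in $x$. Fix $0<t\le1/4$, and call $z$ a {\em partner} of $x$ if $z-x>\max(r(x),r(z))$ and $\rho(x,z)\le t$. In that case the two intervals overlap, so $x<l(z)\le x+r(x)<z$. Therefore $B(x)\setminus B(z)=[l(x),l(z))$ contains $x$, and $B(x)\cap B(z)\subset[x,z]\subset B(x)\cup B(z)$. Hence
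\[
F(x)-F(l(x))\le tp,\quad F(l(z))-F(x)\le tp,\quad|F(z)-F(x)-p|\le tp.
\]
By the last inequality, the partners of a given $x$ have $\mu$-measure at most $2tp$.

Suppose that $x$ has the partner $z$, and that $x'>x$ also has a partner. If $x'>z$, then $F(x')-F(x)\ge3p/4$. If $x'\le z$, then
\[
F(x')\le F(l(x'))+tp\le F(l(z))+tp\le F(x)+2tp.
\]
So, within any interval of length $p/2$, the $F$-values of the points that have a partner differ by at most $2tp$. These points thus lie in a set of $\mu$-measure at most $2tp\lceil2/p\rceil\le6t$. Allowing for both orders of $x$ and $z$, we get
\[
(\mu\otimes\mu)\{(x,z):|x-z|>\max(r(x),r(z)),\ \rho(x,z)\le t\}\le24t^2p.
\]
With $D=\R$ and $\theta=1/4$ it follows that
\[
nI_1\le n\int_0^\infty\frac L8\ex^{-Lt/8}\,24t^2p\,\dd t\le\frac CL,
\]
and Proposition \ref{tool} gives the upper bound.

For the lower bound, let $m:=\lfloor n/(s+1)\rfloor$, and let $\mu$ be uniform on the union of the intervals $[3j,3j+1]$, $1\le j\le m$. Then $s+1\le n/m\le s+2$. With probability $\ex^{-n/m}/4\ge c/n$, a given interval contains exactly two points of $\eta$, one in each of its two end pieces of $\mu$-measure $1/(2n)$. Both points are then exceedances. By independence, some interval contains two exceedances with probability at least $c/L$. For $\zeta$, the corresponding probability is at most $\ex^{-2y}/m$. An appeal to Lemma \ref{depo} completes the proof.
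\qed

\proofof{neg}
Write $\phi_n(\mu)$, or $\phi_n(f)$, for $\PROB(M_n\le y)$. We shall use the following consequence of the portmanteau theorem: if $\mu_j\to\mu$ weakly, $(x_j,t_j)\to(x,t)$ and the boundary of $S(x,t)$ is a $\mu$-null set, then
\begin{equation}\label{cont}
\mu_j(S(x_j,t_j))\to\mu(S(x,t)).
\end{equation}
The law of $P_n$ has no atoms. By (\ref{cont}) and Skorokhod's representation, $\phi_n$ is therefore weakly continuous on the tie-free distributions. Put $c_0:=\ex^{-y-1}/(4k)$. Both parts of the theorem rest on the following construction.

\begin{lemma}
\label{perturb}
Let the density $f$ be a positive constant on each of finitely many disjoint closed cubes of total probability $w$. Suppose that the rest $H$ of its support is compact, possibly empty. Then there are densities $f_n\le Cf$ that agree with $f$ outside the cubes, give each cube the same probability as $f$, and satisfy
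\[
\liminf_{n\to\infty}\phi_n(f_n)\ge G(y)\ex^{c_0w}.
\]
\end{lemma}

\proof
Consider a cube of probability $w'$. Put $m:=\lfloor nw'/(s+1)\rfloor$ and $s':=nw'/m$, so that $s+1\le s'=s+1+{\rm o}(1)$. Divide the cube into $\lceil m^{1/d}\rceil^d$ equal subcubes, of side length $\ell$, say. At the centers of $m$ of them place balls of radius $\ell/8$, called {\em clusters}. Within the cube, $f_n$ vanishes off the clusters and gives each cluster the probability $s'/n$.

For $k\ge2$, let $f_n$ be constant on each cluster. Then $f_n\le Cf$ with $C$ depending only on $d$. For $k=1$ and $d\ge2$, let $\nu$ first be the uniform distribution on a circle in the interior of the cluster, and let $Y,Y'$ be independent with law $\nu$. Then $\nu(S(Y,\|Y-Y'\|))$ and $\nu(S(Y',\|Y-Y'\|))$ are equal and uniformly distributed on $[0,1]$. By (\ref{cont}), after a sufficiently slight mollification of $\nu$, both still exceed $1-1/s'$ with probability at least $1/(2s')$. We distribute the probability of the cluster according to this mollified $\nu$. In this case the constant $C$ in the lemma is allowed to depend on $n$.

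By Lemma \ref{depo} we may work with the Poisson sample. Whether $x$ is an exceedance is determined by the sample and the density in any ball around $x$ of probability greater than $p$. If $x$ is in a cluster, then $S(x,\ell/4)$ is such a ball, since it contains the cluster, and it lies within the subcube. Also, if $b>0$ is less than the distance from $H$ to the cubes, then $\inf_{x\in H}\mu(S(x,b))>p$ for large $n$. The numbers of exceedances in $H$ and in the individual clusters are therefore independent. The number in $H$ has the same law under $f_n$ as under $f$. By Theorem \ref{main}, it vanishes with probability tending to $\exp(-(1-w)\ex^{-y})$.

Let $Z$ be the number of exceedances in a cluster, so that $\EXP Z=\ex^{-y}s'/n$. If $k\ge2$ and the cluster contains exactly $k$ points, all of them are exceedances. This has probability
\[
\ex^{-s'}\frac{(s')^k}{k!}\sim\frac{s'}n\cdot\frac{\ex^{-y-1}}k.
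\]
If $k=1$, the choice of $\nu$ and $s'-1\ge s$ give
\[
\PROB(Z\ge2)\ge\ex^{-s'}\frac{(s')^2}2\cdot\frac1{2s'}\sim\frac{s'}n\cdot\frac{\ex^{-y-1}}4.
\]
In both cases,
\[
\PROB(Z\ge1)\le\EXP Z-\PROB(Z\ge2)\le(\ex^{-y}-c_0+{\rm o}(1))\,s'/n.
\]
Hence all clusters are free of exceedances with probability at least $\exp(-w(\ex^{-y}-c_0))+{\rm o}(1)$, and the lemma follows.
\qed

To prove (a), let ${\cal F}$ be the set of densities on $[0,1]^d$, subject to $f\le2$ if $k\ge2$. It is complete in the $L_1$ metric, and the sets
\[
{\cal O}_j:=\{f\in{\cal F}:\phi_n(f)>G(y)+\varepsilon_n\mbox{ for some }n\ge j\}
\]
are open. They are also dense. Given a member of ${\cal F}$, mix it with a small proportion of the uniform density. Then set it to zero on a very small open cube, set it to a small positive constant on a smaller closed cube inside, and renormalize. This gives an arbitrarily close $f\in{\cal F}$ to which Lemma \ref{perturb} applies, with $w>0$ arbitrarily small and $f_n\in{\cal F}$. We have $\|f_n-f\|_1\le2w$, and $f_n\in{\cal O}_j$ for large $n$. The densities that give positive probability to a given ball in $[0,1]^d$ with rational center and radius also form an open dense set. By Baire's theorem all these sets have a common element, which proves (a).

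To prove (b), let ${\cal M}$ be the set of tie-free distributions on $[0,1]^d$. For each $j$, the distributions on $[0,1]^d$ that give mass at least $1/j$ to some sphere with center in $S(0,j)$ and radius in $[0,j]$ form a weakly closed set. Thus ${\cal M}$ is a $G_\delta$ subset of a compact metrizable space, and Baire's theorem applies to it. The sets
\begin{align*}
&\{\mu\in{\cal M}:\phi_n(\mu)<G(y)+1/j\mbox{ for some }n\ge j\},\\
&\{\mu\in{\cal M}:\phi_n(\mu)>G(y)\ex^{c_0/2}\mbox{ for some }n\ge j\}
\end{align*}
are open. The first is dense, because it contains all densities by Theorem \ref{main}. For the second, move the mass of a given $\mu$ by a small distance to obtain a density that is constant on each of finitely many small disjoint cubes and zero elsewhere. Lemma \ref{perturb} with $w=1$ moves mass only within these cubes, so the second set is dense as well.

Intersect these sets over all $j$ and all rational $y$. For $\mu$ in the intersection,
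\[
\liminf_{n\to\infty}\PROB(M_n\le y)\le G(y),\qquad\limsup_{n\to\infty}\PROB(M_n\le y)\ge G(y)^{1-1/(8\ex k)}
\]
for rational $y$, and by monotonicity for all $y$.
\qed

\section{Discussion on condition (\ref{growth})}
\label{sec5}

For large $k$, the sample point closest to an exceedance $x$ is at a distance of about $k^{-1/d}r(x)$. The proof of Theorem \ref{main} suggests that a point within a distance of about $r(x)/\ln n$ from $x$ has a fair chance of being an exceedance too. The two distances are comparable when $k$ is of order $(\ln n)^d$. We now confirm that exceedances do form clusters from this order on.

\begin{proposition}
Let $\mu$ have a bounded density $f$, and let $k_n\le n^{1/6}$. Then $\dtv(\xi_n,\zeta)\to0$ if, and only if, (\ref{growth}) holds.
\end{proposition}

\proof
Suppose that (\ref{growth}) fails, and pass to a subsequence along which $k\ge\kappa L^d$ for some $\kappa>0$. Constants may now depend on $f$ and $\kappa$. By Lemma \ref{tails}, $k<s\le Ck$. Since $Q_k(s)\le(1+s/(k-1))Q_{k-1}(s)$, we have $Q_{k-1}(s)\ge c/n$.

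With $N_0,N_1,N_2$ as in Lemma \ref{tails} and $j:=k-2$, we first show that
\begin{equation}\label{both}
\PROB(N_0+N_1\le j,\ N_0+N_2\le j)\ge c/n
\end{equation}
if $u\le s/4$ and $u\beta^2$ is below a suitable positive constant. Given $N_0+N_1=j-i$, where $i\ge0$, the difference $N_2-N_1$ has variance at most $2u$ and mean $u\beta+u(i+2)/s\le u\beta+(i+1)/2$. Put $t^2:=4(2u+u^2\beta^2)$ with $t\ge0$. By Chebyshev's inequality, the conditional probability of $N_2-N_1\ge i+1$ is at most $t^2/(i+1)^2$. Consequently,
\begin{align*}
\PROB(N_0+N_1\le j<N_0+N_2)&\le\pi_{k-1}\sum_{i\ge0}\min\Big(1,\frac{t^2}{(i+1)^2}\Big)\\
&\le2t\pi_{k-1}\le\frac Cn\sqrt{u\beta^2+u^2\beta^4}.
\end{align*}
Subtracting this from $\PROB(N_0+N_1\le j)=Q_{k-1}(s)$ gives (\ref{both}).

Choose $a>0$ with $\mu\{f\ge2a\}>1/2$, and let $0<b<1$. Put $V(x):=B_{b/n}(x)$, and let $D_n$ be the set of $x$ with
\[
\lambda(B(x))\le p/a\quad\mbox{and}\quad\lambda(V(x))\le(2b/s)\lambda(B(x)).
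\]
By Lebesgue's differentiation theorem, $\mu(D_n)\ge1/2$ for large $n$. The radii of the balls $V(x)$, $x\in D_n$, are bounded by some $h_n\to0$. If $x\in D_n$ and $z\in V(x)$, then $B(z)\subset S(x,r(x)+2r_{b/n}(x))$. As $f$ is bounded,
\[
u:=n\mu(B(z)\setminus B(x))\le Cs(b/s)^{1/d}\le Csb^{1/d}/L,
\]
with $C$ independent of $b$. Thus $u\le s/4$ for large $n$, and $u\beta^2\le Cb^{1/d}$. Fix $b$ so small that (\ref{both}) applies.

Consider the exceedances $x\in D_n$ of $\eta$ for which $V(x)$ contains exactly one further point of $\eta$, this point being an exceedance too. By the Mecke equation, their expected number is at least
\[
n^2\int_{D_n}\int_{V(x)}\PROB\big(\eta(V(x))=0,\ \eta(B(x))\le j,\ \eta(B(z))\le j\big)\,\mu(\dd z)\mu(\dd x).
\]
Conditioning on $\eta(V(x))=0$ amounts to deleting the points in $V(x)$, which can only reduce the other two counts. By (\ref{both}), the integrand is therefore at least $\ex^{-b}c/n$, and the whole expression is at least some $c_1>0$.

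For a configuration $\xi$, let $Y_n(\xi)$ count the points whose center is at a distance greater than $h_n$ from all other centers. We have shown that $\EXP Y_n(\widetilde\xi_n)\le\ex^{-y}-c_1$. On the other hand, $Y_n(\zeta)\vertk{\rm Po}(\ex^{-y})$, since $h_n\to0$. If $\dtv(\xi_n,\zeta)\to0$, then $Y_n(\widetilde\xi_n)$ has the same limit by Lemma \ref{depo}, which contradicts Fatou's lemma. The converse is Theorem \ref{main}.
\qed

\end{document}
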